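\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[Analytic Lebesgue orbit equivalence of Borel flows]{Analytic Lebesgue orbit equivalence \\ of multidimensional Borel flows}
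\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(d \ge 2\). We show that two free non-tame Borel \(\R^d\)-flows with the same number of invariant ergodic probability measures admit an orbit equivalence that is a volume preserving real analytic diffeomorphism between orbits. We also show that every orbit equivalence between cross sections extends to a real analytic equivalence of the flows, and we determine when the extension can preserve volume. This answers a question and proves a conjecture of K.~Slutsky.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{flow} in this paper is a free Borel action of \(\R^d\) on a standard Borel space \(\Omega\), written as \((x,\vec r) \mapsto x + \vec r\). Its orbit equivalence relation is denoted by \(E\). Freeness makes every orbit a Euclidean affine space. Thus the vector \(y - x\) is defined whenever \(xEy\), and orbits carry a distance, an orientation, a real analytic structure, and the Lebesgue measure \(\lambda\). A flow is \textbf{tame} if some Borel set contains exactly one point of each orbit.

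An \textbf{orbit equivalence} between Borel sets \(A_1 \subseteq \Omega_1\) and \(A_2 \subseteq \Omega_2\) is a Borel bijection \(\zeta : A_1 \to A_2\) such that \(xEy \iff \zeta(x) E \zeta(y)\). An orbit equivalence \(\Omega_1 \to \Omega_2\) is a \textbf{smooth equivalence} if its restriction to each orbit is an orientation preserving \(C^\infty\) diffeomorphism, and it is an \textbf{analytic equivalence} if these diffeomorphisms are real analytic. It is \textbf{Lebesgue} if it carries the Lebesgue measure of each orbit to the Lebesgue measure of the image orbit.

A Borel set is \textbf{complete} if it meets all orbits. A \textbf{cross section} is a complete set \(\cC\) such that the distances between distinct \(E\)-related points of \(\cC\) have a positive lower bound. It is \textbf{cocompact} if the function \(\dist(\,\cdot\,,\cC)\) is bounded on \(\Omega\).

\subsection{Prior work}

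D.~Rudolph \cite{Rud79} proved that for \(d \ge 2\) any two ergodic probability measure preserving flows are related, off null sets, by an orbit equivalence that is both smooth and Lebesgue. J.~Feldman \cite{Fel91} obtained smooth equivalences in the quasi-invariant case. In Borel dynamics no orbit may be discarded. B.~Miller and C.~Rosendal \cite{MR10} showed that there is a single smooth equivalence class of non-tame \(\R\)-flows. In higher dimensions, K.~Slutsky established the two halves of Rudolph's theorem separately.

\begin{theorem}[Slutsky {\cite[Theorem~9.1]{Slu17}}]\label{thm:LOE}
There is a Lebesgue orbit equivalence between two non-tame \(\R^d\)-flows if and only if they have the same number of invariant ergodic probability measures.
\end{theorem}

\begin{theorem}[Slutsky {\cite[Theorem~21]{Slu21}}]\label{thm:SOE}
For \(d \ge 2\), there is a smooth equivalence between any two non-tame \(\R^d\)-flows.
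\end{theorem}

The paper \cite{Slu21} ends with two problems, both for \(d \ge 2\). Conjecture~22 there asserts that each orbit equivalence between cocompact cross sections extends to a smooth equivalence. In \cite{Slu19} this was proved after removing an invariant set that carries no invariant probability measure. Question~23 asks whether, under the condition of Theorem~\ref{thm:LOE}, one map can be both smooth and Lebesgue. Later work includes a bi-Lipschitz representation theorem for flows \cite{Slu23} and Borel equivariant versions of several theorems of complex analysis and PDE \cite{SSW25}, but we are not aware of progress on either problem.

\subsection{Main results}

We solve both problems, with real analytic maps in place of smooth ones. The following holds for all \(d \ge 2\).
\begin{enumerate}[(A)]
\item Every orbit equivalence between cross sections, cocompact or not, extends to an analytic equivalence of the flows (Theorem~\ref{thm:extension}).
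\item The extension can be chosen Lebesgue if and only if the average volume of a Voronoi cell is the same on both sides, for each invariant ergodic probability measure on the cross sections (Theorem~\ref{thm:extension}).
\item Any two non-tame flows are analytically equivalent. They admit an analytic Lebesgue equivalence if and only if they have the same number of invariant ergodic probability measures (Theorem~\ref{thm:classification}).
\end{enumerate}
Table~\ref{tab:summary} compares (C) with the earlier classifications. The restriction on \(d\) is needed for the extension and volume statements: a smooth equivalence of \(\R\)-flows preserves the order of points, and if it is Lebesgue, then it is an isomorphism.

\begin{table}[htb]
\caption{Classification of non-tame Borel \(\R^d\)-flows, \(d \ge 2\).}\label{tab:summary}
\begin{tabular}{lcc}
\toprule
Regularity on orbits & No condition on volume & Lebesgue \\
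\midrule
\(C^\infty\) & one class \cite{Slu21} & number of ergodic measures (Theorem~\ref{thm:classification}) \\
real analytic & one class (Theorem~\ref{thm:classification}) & number of ergodic measures (Theorem~\ref{thm:classification}) \\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:shears} proves the smooth version of (A). A variant of the main construction of \cite{Slu21} turns each flow into the product of an \(\R\)-flow with \(\R^{d-1}\), with the cross section lying in the first factor. An extension between two such products is then given by an explicit composition of shears, so no back-and-forth argument is required. Shears are used in a similar way by J.-P.~Rosay and W.~Rudin \cite{RR88} to rearrange discrete subsets of \(\mathbb{C}^n\).

Section~\ref{sec:volume} deals with volume. The smooth extension theorem lets us join matched points, however distant, by pairwise disjoint tubes. We move mass through these tubes by J.~Moser's method \cite{Mos65}. The outcome can be viewed as a Borel counterpart of the Greene--Shiohama theorem \cite{GS79}.

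Section~\ref{sec:analytic} replaces smooth equivalences by analytic ones. It combines H.~Whitney's Gaussian approximation \cite{Whi34} with approximation along nested regions, a scheme that goes back to B.~Weiss \cite{Wei97} and was developed for Borel flows in \cite{SSW25}. The main theorems are assembled in Section~\ref{sec:main}.

\subsection{Notations}

From now on \(\Omega\), \(\Omega_1\), \(\Omega_2\) are \(\R^d\)-flows with \(d \ge 2\). We write \(B(R)\) for the closed ball of radius \(R\) about the origin and \(\vec e_1\) for the first basis vector. Diffeomorphisms are \(C^\infty\) and orientation preserving, and a \textbf{smooth disk} is a diffeomorphic image of \(B(1)\) in \(\R^d\) or in an orbit. We fix a \(C^\infty\) function \(\chi \ge 0\) with \(\chi(0) = 1\) and support in \(\inter B(1)\), and put \(\beta = \chi / \int \chi\).

All topological and differential notions on \(\Omega\) are taken along orbits. A function, vector field or map on \(\Omega\) is called \textbf{smooth} (\textbf{analytic}) if it is Borel and is \(C^\infty\) (real analytic) on each orbit. An equivalence \(\Omega \to \Omega\) is \textbf{inner} if it maps each orbit to itself. For example, \(\id + Y\) is an inner smooth equivalence whenever \(Y\) is a smooth vector field with \(\|DY\| \le 1/2\).

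A Borel set \(\cD \subseteq \Omega\) is \textbf{locally finite} if it has finite intersection with every compact subset of an orbit. For \(c \in \cD\) we put \(r_{\cD}(c) = \frac13 \min\{1, \dist(c, \cD \setminus \{c\})\}\), so that the balls \(c + B(r_{\cD}(c))\) are pairwise disjoint. If \(\cC\) is a cross section, the Voronoi cell \(\Vor(c)\) consists of those points in the orbit of \(c \in \cC\) for which \(c\) is a nearest point of \(\cC\). These cells cover \(\Omega\) and overlap in \(\lambda\)-null sets. The \textbf{covolume} of an \(E|_{\cC}\)-invariant measure \(\nu\) on \(\cC\) is
\[ \covol(\nu) = \int_{\cC} \lambda(\Vor(c))\, d\nu(c) \in [0,\infty]. \]

Several operations preserve Borelness and are used without comment. These are differentiation and integration along orbits, suprema of continuous functions over compact sets, solutions of differential equations (which are limits of Euler polygons), and sums over or selections from countable sections of Borel sets (the Luzin--Novikov theorem \cite[18.10]{Kec95}). We also use that every flow has cocompact cross sections with arbitrarily large separation \cite[Lemma~4]{Slu21}, and that a Borel graph of bounded degree has a finite Borel coloring and a Borel maximal independent set \cite[Section~4]{KST99}.

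\section{Extension by Shears}\label{sec:shears}

We need two known results. The first comes from differential topology; see \cite[Proposition~2.6]{Fel91} or \cite[Lemma~2]{Slu21}.

\begin{lemma}\label{lem:disks}
Suppose that \(D_1, \ldots, D_m\) are pairwise disjoint smooth disks in the interior of a smooth disk \(F \subset \R^d\), and that \(D'_1, \ldots, D'_m\), \(F'\) is another such system. Then any diffeomorphisms \(D_i \to D'_i\) have a common extension to a diffeomorphism \(F \to F'\).
\end{lemma}

\begin{theorem}[Slutsky {\cite[Theorem~5 and Lemma~6]{Slu21}}]\label{thm:regions}
Every flow has cross sections \(\mathcal{T}_n\), \(n \ge 1\), and smooth disks \(W_n(c) \subset c + \R^d\), \(c \in \mathcal{T}_n\), called \textbf{regions} of level \(n\) with center \(c\), such that
\begin{enumerate}[(i)]
\item regions of the same level are pairwise disjoint, and a region that meets a region of higher level lies in its interior;
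\item each compact subset of an orbit lies in a region;
\item each region contains only finitely many regions;
\item centers in the same orbit differ by vectors in \(\mathbb{Q}^d\), and each \(\mathcal{T}_n\) splits into countably many Borel sets on which the shape \(W_n(c) - c\) is constant.
\end{enumerate}
\end{theorem}

Each region \(V\) is properly contained in a smallest region \(W\). We call \(W\) the \textbf{parent} of \(V\), and \(V\) a \textbf{child} of \(W\). The children of \(W\) are finitely many pairwise disjoint disks in \(\inter W\). The successive parents \(W^0 \subset W^1 \subset \cdots\) of any region \(W^0\) eventually contain every compact subset of its orbit, and two such chains in the same orbit have a common tail.

If \(L\) is an \(\R\)-flow, then \(L \times \R^{d-1}\) is an \(\R^d\)-flow under the product action. The next lemma is \cite[Theorem~20]{Slu21} with a set of marked points added, and we follow the construction given there.

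\begin{lemma}\label{lem:align}
For every locally finite \(\cC \subseteq \Omega\) there are an \(\R\)-flow \(L\) and a smooth equivalence \(\Omega \to L \times \R^{d-1}\) that carries \(\cC\) into \(L \times \{0\}\).
\end{lemma}

\begin{proof}
Fix regions as in Theorem~\ref{thm:regions}. Let \(Q\) be the set of points that differ from a center by a rational vector and lie on the boundary of no region. A compact subset of \(\inter W\) can meet only the boundaries of the finitely many regions contained in \(W\). Hence \(Q\) is a Borel set that is countable and dense in every orbit. For \(c \in \cC\) select \(c^* \in Q\) with \(\|c^* - c\| \sup\|\nabla\chi\| \le r_{\cC}(c)/2\). The map
\[ x \mapsto x + \sum_{c \in \cC,\ cEx} \chi\Bigl(\frac{x-c}{r_{\cC}(c)}\Bigr)(c^* - c) \]
is an inner smooth equivalence that sends \(c\) to \(c^*\). We may therefore assume that \(\cC \subseteq Q\).

By induction on the level we choose, for each region \(W\), a radius \(t_W\) and a diffeomorphism \(\phi_W : W \to B(t_W)\) such that
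\begin{enumerate}[(a)]
\item for each child \(V\) of \(W\) there is \(s \in \R\) with \(\phi_W|_V = \phi_V + s\vec e_1\) and \(|s| + t_V \le t_W - 1\);
\item \(\phi_W(\cC \cap W) \subseteq \R \vec e_1\).
\end{enumerate}
To do so, surround the points of \(\cC \cap W\) that lie in no child by small closed balls in \(\inter W\), disjoint from each other and from the children. Translate these balls and the balls \(\phi_V(V)\) to pairwise disjoint balls centered on \(\R\vec e_1\). Take \(t_W\) so large that they all lie in \(B(t_W - 1)\), and apply Lemma~\ref{lem:disks}. Relative to the center of \(W\), the input of this step consists of the shape of \(W\), the positions of the points of \(\cC \cap W\), and the positions, shapes and maps \(\phi_V\) of the children. By induction there are only countably many possible inputs. We use the same output for equal inputs, which makes the construction Borel.

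For \(xEy\) pick a region \(W\) containing both points. Put \(\kappa(x,y) = \phi_W(y) - \phi_W(x)\), and let \(\vec q(x) \in \R^{d-1}\) be formed by the last \(d-1\) coordinates of \(\phi_W(x)\). By (a) these values do not depend on \(W\), and \(\kappa(x,y) + \kappa(y,z) = \kappa(x,z)\). The map \(\kappa(x,\cdot)\) is an injective local diffeomorphism from the orbit of \(x\) to \(\R^d\). If \(x \in W^0\) and \(W^k\) are the successive parents, then (a) gives \(\|\phi_{W^k}(x)\| \le t_{W^k} - k\). So the range of \(\kappa(x,\cdot)\) contains \(B(k)\) for every \(k\), and \(\kappa(x,\cdot)\) is onto.

It follows that the rule \(x \oplus \kappa(x,y) = y\) defines a new flow on \(\Omega\), and that the identity is a smooth equivalence between the old flow and the new one. The set \(L = \{x : \vec q(x) = 0\}\) is invariant under the new action of \(\R\vec e_1\), and it contains \(\cC\) by (b). Finally, \(x \mapsto \bigl(x \oplus (0,-\vec q(x)),\, \vec q(x)\bigr)\) is an isomorphism of the new flow onto \(L \times \R^{d-1}\).
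\end{proof}

The following theorem contains \cite[Conjecture~22]{Slu21}. Its validity for sets that are merely locally finite will be needed in Section~\ref{sec:volume}.

\begin{theorem}\label{thm:smooth-ext}
Every orbit equivalence \(\zeta : \cC_1 \to \cC_2\) between complete locally finite sets \(\cC_i \subseteq \Omega_i\) extends to a smooth equivalence \(\Omega_1 \to \Omega_2\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:align} we may assume that \(\Omega_i = L_i \times \R^{d-1}\) and that \(\cC_i\) is a complete locally finite subset of \(L_i = L_i \times \{0\}\). Then \(\zeta\) induces a bijection between the orbits of \(L_1\) and those of \(L_2\).

Fix a \(C^\infty\) function \(h : [0,1] \to [0,1]\) equal to \(0\) near \(0\) and to \(1\) near \(1\). We extend \(\zeta\) to a map \(\sigma : L_1 \to L_2\). If \(c\) and \(c'\) are consecutive points of \(\cC_1\) on an orbit, put
\[ \sigma\bigl(c + s(c'-c)\bigr) = \zeta(c) + h(s)\bigl(\zeta(c') - \zeta(c)\bigr), \qquad 0 \le s \le 1. \]
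If \(\cC_1\) has a first or last point on some orbit, let \(\sigma\) be constant on the ray beyond that point. The map \(\sigma\) is smooth and sends each orbit into the corresponding orbit; it need not be injective. In the same way extend \(\zeta^{-1}\) to a smooth map \(\tau : L_2 \to L_1\).

For \((x,t,\vec q\,) \in L_1 \times \R \times \R^{d-2}\) define
\[ \xi(x,t,\vec q\,) = \bigl(y,\ \tau(y) - x,\ \vec q\,\bigr), \qquad \text{where } y = \sigma(x) + t. \]
The real number \(\tau(y) - x\) makes sense because \(\tau(y) E x\). The map \(\xi\) is smooth and has the smooth inverse
\[ (y,s,\vec q\,) \mapsto \bigl(x,\ y - \sigma(x),\ \vec q\,\bigr), \qquad \text{where } x = \tau(y) - s. \]
Both maps send orbits into orbits. The Jacobian of \(\xi\) equals
\[ \det \begin{pmatrix} \sigma'(x) & 1 \\ \tau'(y)\sigma'(x) - 1 & \tau'(y) \end{pmatrix} = 1, \]
so \(\xi\) is a smooth equivalence. For \(c \in \cC_1\) we have \(\xi(c,0,0) = (\zeta(c),0,0)\).
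\end{proof}

\section{Transport of Volume}\label{sec:volume}

A \textbf{density} is a positive smooth function on \(\Omega\). A smooth equivalence \(\xi\) with Jacobian \(J\xi\) pushes a function \(u\) forward to \(\xi_* u = (u / J\xi) \circ \xi^{-1}\). This operation preserves integrals over orbits, and \(\xi\) is Lebesgue precisely when \(\xi_* 1 = 1\). Our aim is to correct the extension in Theorem~\ref{thm:smooth-ext} by an inner equivalence that fixes \(\cC_1\). We start with Moser's argument \cite{Mos65}.

\begin{lemma}\label{lem:moser}
Let \(f_0, f_1\) be densities, let \(f_t = (1-t)f_0 + tf_1\), and let \(X\) be a smooth vector field with \(\dv X = f_0 - f_1\). Suppose that every solution of \(\dot x = X(x)/f_t(x)\) extends to all of \(0 \le t \le 1\). Then the time one map \(\eta\) is an inner smooth equivalence that fixes the zeros of \(X\) and satisfies \(\eta_* f_0 = f_1\). If \(f_0\), \(f_1\) and \(X\) are analytic, then so is \(\eta\).
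\end{lemma}

\begin{proof}
The continuity equation \(\partial_t f_t + \dv(f_t \cdot X/f_t) = 0\) holds, so the time \(t\) map pushes \(f_0\) to \(f_t\). The rest follows from smooth, respectively analytic, dependence on initial conditions.
\end{proof}

To create zeros we use the following fields on \(\R^d\). For a \(C^\infty\) function \(\varphi\) with \(\varphi(0) = 1\) and a vector \(\vec v\), put
\begin{equation}\label{eq:Z}
Z_{\varphi,\vec v}(\vec r) = \varphi(\vec r)\vec v + \frac{(\vec r \cdot \nabla\varphi(\vec r))\,\vec v - (\vec v \cdot \nabla\varphi(\vec r))\,\vec r}{d-1}.
\end{equation}
Direct differentiation gives \(\dv Z_{\varphi,\vec v} = 0\). Also \(Z_{\varphi,\vec v}(0) = \vec v\), and \(Z_{\varphi,\vec v}\) vanishes off the support of \(\varphi\).

\begin{definition}
For densities we write \(f_0 \approx f_1\) if for every locally finite \(\cC \subseteq \Omega\) there is an inner smooth equivalence \(\eta\) that fixes \(\cC\) pointwise and satisfies \(\eta_* f_0 = f_1\). For non-negative smooth functions we write \(u \sim v\) if \(f + u \approx f + v\) for every density \(f\).
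\end{definition}

Both are equivalence relations, and both are preserved under push-forward by smooth equivalences. If \(u \sim v\), then \(u/2 \sim v/2\). If moreover \(u' \sim v'\), then \(u + u' \sim v + v'\), because \(f + u + u' \approx f + v + u' \approx f + v + v'\).

\begin{lemma}\label{lem:local}
Let \(\cD\) be locally finite, and let \(O_c\), \(c \in \cD\), be pairwise disjoint open balls centered at \(c\) whose radii form a bounded Borel function of \(c\). Let \(u_c, v_c \ge 0\) be \(C^\infty\) functions with compact support in \(O_c\) that depend on \(c\) in a Borel way and satisfy \(\int u_c = \int v_c\). Then \(\sum_c u_c \sim \sum_c v_c\).
\end{lemma}

\begin{proof}
Let \(\beta_c\) be the copy of \(\beta\) rescaled to \(O_c\), with integral \(1\). Bogovski\u{\i}'s formula
\[ X_c(x) = \int (u_c - v_c)(y)\,(x-y) \int_1^\infty \beta_c\bigl(y + s(x-y)\bigr) s^{d-1}\, ds\, d\lambda(y) \]
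defines a \(C^\infty\) field with compact support in \(O_c\) and divergence \(u_c - v_c\) (see \cite[Lemma~III.3.1]{Gal11}). It is Borel in \(c\). Put \(X = \sum_c X_c\).

Let a density \(f\) and a locally finite set \(\cC\) be given. For each \(a \in \cC \cap O_c\) select \(0 < \delta \le r_{\cC}(a)\) with \(a + B(\delta) \subset O_c\), and subtract from \(X\) the field \(Z_{\varphi, X(a)}(\,\cdot - a)\) with \(\varphi = \chi(\cdot/\delta)\). The resulting field has the same divergence and vanishes on \(\cC\). It still vanishes off \(\bigcup_c O_c\) and has compact support in each \(O_c\), so the trajectories in Lemma~\ref{lem:moser} stay in compact sets. That lemma now applies to \(f + \sum_c u_c\) and \(f + \sum_c v_c\).
\end{proof}

A \textbf{packet family} is a family of functions \(u_j : \Omega \to [0,\infty)\), indexed by a standard Borel space \(J\), with the following properties. The map \((j,x) \mapsto u_j(x)\) is Borel; each \(u_j\) is a non-zero smooth function whose support is a compact subset of one orbit; and each compact subset of an orbit meets only finitely many supports. The sum of such a family is a smooth function.

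Here is a basic example. Fix a cocompact cross section \(\cS\) whose points are at least \(d\) apart, and for \(s \in \cS\) let \(\theta_s = \mathbf{1}_{\Vor(s)} * \beta\). Then \(\sum_s \theta_s = 1\). Each cell contains a unit cube, so \(\int \theta_s \ge 1\). There is also \(R \ge 1\) such that every \(\theta_s\) is supported in \(O_s = s + \inter B(R)\). The intersection graph of the balls \(O_s\) has bounded degree. Hence \(\cS\) splits into finitely many Borel \textbf{color classes}, in each of which these balls are pairwise disjoint.

The next lemma is the core of this section. It puts no bound on the distance over which mass is moved.

\begin{lemma}[Transport Lemma]\label{lem:transport}
Let \((u_j)_{j \in J}\) and \((v_j)_{j \in J}\) be packet families such that, for each \(j\), the functions \(u_j\) and \(v_j\) are supported on the same orbit and have the same integral. If \(f_0 = \sum_j u_j\) and \(f_1 = \sum_j v_j\) are everywhere positive, then \(f_0 \approx f_1\).
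\end{lemma}

\begin{proof}
Write \(m_j = \int u_j\). Replace the pair \((u_j, v_j)\) by the finitely many non-zero pairs of the form
\[ \Bigl( \theta_s u_j \cdot \frac{1}{m_j}\int \theta_{s'} v_j,\quad \theta_{s'} v_j \cdot \frac{1}{m_j}\int \theta_s u_j \Bigr), \qquad s, s' \in \cS. \]
This preserves the hypotheses and the sums \(f_0\), \(f_1\). So we may assume that there are Borel maps \(s, s' : J \to \cS\) such that \(u_j\) is supported in \(O_{s(j)}\) and \(v_j\) is supported in \(O_{s'(j)}\). Both maps are finite-to-one by the definition of a packet family.

Choose points \(a_j \in O_{s(j)}\) and \(b_j \in O_{s'(j)}\), all distinct, as follows. Each point \(s_0 \in \cS\) is responsible for finitely many of them; enumerate these in a Borel way and place the \(k\)th one at \(s_0 + 2^{-k}\vec e_1\), \(k \ge 1\). The set \(\cD\) of all the points \(a_j\) and \(b_j\) is locally finite, and it is complete because \(f_0 > 0\). Put
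\[ U_j = a_j + \inter B(r_{\cD}(a_j)), \qquad b'_j = a_j + \tfrac12 r_{\cD}(a_j)\vec e_1 \in U_j. \]
The map \(a_j \mapsto a_j\), \(b_j \mapsto b'_j\) is an orbit equivalence between complete locally finite sets. By Theorem~\ref{thm:smooth-ext} it extends to a smooth equivalence \(\eta : \Omega \to \Omega\). The sets \(\eta^{-1}(U_j)\) are open and pairwise disjoint, and \(\eta^{-1}(U_j)\) contains both \(a_j\) and \(b_j\).

Let \(\tilde u_j\) and \(\tilde v_j\) be rescaled copies of \(\beta\) with integral \(m_j\), centered at \(a_j\) and \(b_j\). Give them radius \(1/n\), for the least \(n\) that puts their supports inside \(\eta^{-1}(U_j) \cap O_{s(j)}\) and \(\eta^{-1}(U_j) \cap O_{s'(j)}\) respectively. Lemma~\ref{lem:local} for the balls \(U_j\) gives \(\sum_j \eta_* \tilde u_j \sim \sum_j \eta_* \tilde v_j\), and hence \(\sum_j \tilde u_j \sim \sum_j \tilde v_j\). For each color class \(\cS' \subseteq \cS\), Lemma~\ref{lem:local} for the balls \(O_s\), \(s \in \cS'\), gives
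\[ \sum_{s(j) \in \cS'} u_j \sim \sum_{s(j) \in \cS'} \tilde u_j. \]
Adding over the finitely many classes we get \(f_0 \sim \sum_j \tilde u_j\). Likewise \(f_1 \sim \sum_j \tilde v_j\).

Thus \(f_0 \sim f_1\), and so \(f_0/2 \sim f_1/2\). Using first \(f_0/2\) and then \(f_1/2\) as the density \(f\) in the definition of \(\sim\), we obtain \(f_0 \approx f_0/2 + f_1/2 \approx f_1\).
\end{proof}

Next we cut the Lebesgue measure into packets of equal mass. The proof rounds masses along a one-ended forest, a familiar device in descriptive combinatorics.

\begin{lemma}\label{lem:unit}
There are a complete locally finite set \(\cU \subseteq \Omega\) and a packet family \((u_a)_{a \in \cU}\) such that \(u_a\) is supported on the orbit of \(a\), \(\int u_a = 1\) for all \(a\), and \(\sum_a u_a = 1\).
\end{lemma}

\begin{proof}
A countable Borel equivalence relation with infinite classes admits a Borel partition of its classes into pairs \cite[Proposition~7.4]{KM04}. Start with \(\cS_0 = \cS\). Given \(\cS_n\), partition it into pairs of \(E\)-related points, and put one point of each pair into \(A_n\) and the other into \(\cS_{n+1}\). Let \(A_\infty = \bigcap_n \cS_n\), so that \(\cS = A_\infty \sqcup \bigsqcup_n A_n\).

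Define \(p : \cS \to \cS\) as follows. A point of \(A_\infty\) goes to its partner in \(A_0\). For \(s \in A_n\), the partner of \(s\) lies in \(\cS_{n+1}\) and so belongs to a pair of the next stage; let \(p(s)\) be the member of that pair in \(A_{n+1}\). The map \(p\) is Borel, finite-to-one and orbit preserving, with \(p(A_\infty) \subseteq A_0\) and \(p(A_n) \subseteq A_{n+1}\). Consequently it has no periodic points, and each set \(D(s) = \bigcup_{k \ge 0} p^{-k}(s)\) is finite.

Let \(m(s) = \int \theta_s \ge 1\) and \(M(s) = \sum_{s' \in D(s)} m(s')\), and let \(\gamma(s) \in [0,1)\) be the fractional part of \(M(s)\). Put
\[ w_s = \Bigl(1 - \frac{\gamma(s)}{m(s)}\Bigr)\theta_s + \sum_{p(s') = s} \frac{\gamma(s')}{m(s')}\,\theta_{s'}. \]
Each \(\theta_s\) contributes only to \(w_s\) and \(w_{p(s)}\), so \((w_s)\) is a packet family with sum \(1\). Since \(M(s) = m(s) + \sum_{p(s') = s} M(s')\), the positive number
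\[ n(s) = \int w_s = \lfloor M(s) \rfloor - \sum_{p(s') = s} \lfloor M(s') \rfloor \]
is an integer. Let \(\cU\) consist of the points \(a = s + 2^{-k}\vec e_1\) with \(s \in \cS\) and \(1 \le k \le n(s)\), and set \(u_a = w_s / n(s)\).
\end{proof}

The packets of two flows will be matched by means of the following standard consequence of Nadkarni's theorem.

\begin{lemma}\label{lem:compare}
Let \(F\) be a countable Borel equivalence relation on \(\Sigma\), and let \(A, A' \subseteq \Sigma\) be disjoint Borel sets that meet every class. If \(\mu(A) = \mu(A')\) for every \(F\)-invariant \(\sigma\)-finite measure \(\mu\), then there is a Borel bijection \(g : A \to A'\) with \(a \mathrel{F} g(a)\) for all \(a\).
\end{lemma}

\begin{proof}
By the Feldman--Moore theorem, \(F\) is the union of the graphs of Borel automorphisms \(\gamma_n\). At step \(n\), match each unmatched \(a \in A\) with \(\gamma_n(a)\) if the latter is an unmatched point of \(A'\). At the end no class has unmatched points in both \(A\) and \(A'\). On classes with no unmatched points we are done. By symmetry it remains to treat the case where all of \(A\) is matched and every class has an unmatched point of \(A'\).

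In this case \(F|_A\) has no invariant probability measure. Indeed, such a measure would extend to an \(F\)-invariant \(\sigma\)-finite measure \(\mu\) \cite[Section~3]{DJK94}. The unmatched points meet every class and so have positive measure, which gives \(\mu(A') > 1 = \mu(A)\). By Nadkarni's theorem (\cite{Nad90}, \cite[Theorem~4.3.1]{BK96}) the relation \(F|_A\) is compressible. Therefore \(\Sigma\) admits a Borel injection into \(A\) that preserves classes \cite[Section~2]{DJK94}. We now have such injections in both directions between \(A\) and \(A'\), and the Schr\"oder--Bernstein argument produces \(g\).
\end{proof}

Recall that a \(\sigma\)-finite measure \(\mu\) invariant under a countable Borel equivalence relation \(F\) satisfies the \textbf{mass transport principle}: \(\int \sum_y k(x,y)\, d\mu(x) = \int \sum_x k(x,y)\, d\mu(y)\) for all Borel \(k : F \to [0,\infty]\).

\begin{theorem}\label{thm:smooth-leb}
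Let \(\zeta : \cC_1 \to \cC_2\) be an orbit equivalence between cross sections \(\cC_i \subseteq \Omega_i\). Suppose that \(\covol(\nu) = \covol(\zeta_*\nu)\) for every invariant ergodic probability measure \(\nu\) on \(\cC_1\). Then \(\zeta\) extends to a smooth Lebesgue equivalence.
\end{theorem}

\begin{proof}
Let \(\xi\) be a smooth equivalence extending \(\zeta\), given by Theorem~\ref{thm:smooth-ext}. Let \((u_a)_{a \in \cU_1}\) and \((v_b)_{b \in \cU_2}\) be given by Lemma~\ref{lem:unit} for the two flows. On the disjoint union \(\Sigma = \cC_1 \sqcup \cU_1 \sqcup \cU_2\), call two points \(F\)-related if they lie in the same orbit or in orbits that correspond under \(\xi\).

Let \(\mu\) be an \(F\)-invariant \(\sigma\)-finite measure, and let \(\nu = \mu|_{\cC_1}\). For \(c \in \cC_1\) and \(a \in \cU_1\) put \(k(c,a) = \int_{\Vor(c)} u_a\, d\lambda\). Then \(\sum_a k(c,a) = \lambda(\Vor(c))\) and \(\sum_c k(c,a) = 1\), so mass transport gives \(\mu(\cU_1) = \covol(\nu)\). In the same way \(\mu(\cU_2) = \covol(\zeta_*\nu)\). If \(\nu\) is infinite, both covolumes are infinite, since the volumes of Voronoi cells are bounded away from zero. If \(\nu\) is finite, they agree by the hypothesis and ergodic decomposition.

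Lemma~\ref{lem:compare} thus yields a Borel bijection \(g : \cU_1 \to \cU_2\) with \(g(a) E \xi(a)\). The packet families \((u_a)\) and \(\bigl((\xi^{-1})_* v_{g(a)}\bigr)\) on \(\Omega_1\) satisfy the hypotheses of Lemma~\ref{lem:transport}, and their sums are \(1\) and \((\xi^{-1})_* 1\). So there is an inner smooth equivalence \(\eta\) that fixes \(\cC_1\) pointwise and has \(\eta_* 1 = (\xi^{-1})_* 1\). The map \(\xi \circ \eta\) is the required extension.
\end{proof}

\section{Analytic Approximation}\label{sec:analytic}

Let \(G_t(\vec r) = (4\pi t)^{-d/2} \exp(-\vec r \cdot \vec r / 4t)\) be the heat kernel. The same formula defines it on \(\mathbb{C}^d\), and the convolution of \(G_t\) with a continuous function of polynomial growth is entire. For a compact set \(V\) in \(\R^d\), or in an orbit, define a compact subset of the complexification by
\[ \widehat V = \bigl\{ x + i\vec y : x \in V,\ \|\vec y\| \le \tfrac12 \dist(x, V^{\mathrm{c}}) \bigr\}. \]
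The first lemma is a form of Whitney's argument \cite{Whi34}.

\begin{lemma}\label{lem:runge}
Let \(K, V_1, \ldots, V_l \subset \R^d\) be compact, and let \(\psi : \R^d \to \R^d\) be a \(C^\infty\) map that agrees with a polynomial map \(P_j\) on a neighborhood of \(V_j\) for each \(j\). Then there are polynomial maps with rational coefficients that converge to \(\psi\) in \(C^1(K)\) and, for each \(j\), to \(P_j\) uniformly on \(\widehat V_j\).
\end{lemma}

\begin{proof}
After multiplying by a cutoff we may assume that \(\psi\) has compact support. As \(t \to 0\), we have \(G_t * \psi \to \psi\) in \(C^1(K)\). The polynomials \(G_t * P_j = e^{t\Delta}P_j\) tend to \(P_j\) locally uniformly on \(\mathbb{C}^d\). The difference \(\psi - P_j\) has polynomial growth and vanishes on the \(\delta\)-neighborhood of \(V_j\) for some \(\delta > 0\). If \(x + i\vec y \in \widehat V_j\) and \(w \in \R^d\) is outside that neighborhood, then \(\|x - w\| \ge \max\{\delta, 2\|\vec y\|\}\), and so
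\[ |G_t(x + i\vec y - w)| = (4\pi t)^{-d/2} \exp\Bigl(\frac{\|\vec y\|^2 - \|x-w\|^2}{4t}\Bigr) \le (4\pi t)^{-d/2}\exp\Bigl(-\frac{3\|x-w\|^2}{16t}\Bigr). \]
Integration over \(\|x - w\| \ge \delta\) shows that \(G_t * (\psi - P_j) \to 0\) uniformly on \(\widehat V_j\). It remains to replace the entire map \(G_t * \psi\) by a Taylor polynomial of high degree and to perturb the coefficients.
\end{proof}

\begin{lemma}\label{lem:whitney}
For every smooth equivalence \(\xi : \Omega_1 \to \Omega_2\) and every \(\epsilon > 0\) there is a smooth vector field \(Y\) on \(\Omega_1\) such that \(\|Y\| \le \epsilon\), \(\|DY\| \le \epsilon\), and \(\xi \circ (\id + Y)\) is analytic.
\end{lemma}

\begin{proof}
Let \(\psi\) be a \(C^\infty\) map from an orbit \(\mathcal{O}\) to \(\xi(\mathcal{O})\). Call \(\psi\) \emph{good at \(x\)} if \(Y = \xi^{-1} \circ \psi - \id\) satisfies \(\|Y(x)\| < \epsilon\) and \(\|DY(x)\| < \epsilon\). Being good on a compact set is an open condition in the \(C^1\) topology.

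Fix regions in \(\Omega_1\) as in Theorem~\ref{thm:regions}. For each region \(V\) choose a \(C^\infty\) function \(\chi_V\) on its orbit that equals \(1\) near \(V\) and has compact support \(K_V\). We require that the sets \(K_V\), for the children \(V\) of any region \(W\), be pairwise disjoint subsets of \(W\). As in Lemma~\ref{lem:align}, this choice is Borel if it depends only on the shape of \(W\) and the shapes and positions of its children.

By induction on the level \(n\) of a region \(W\) with center \(c\), we choose a polynomial map \(P_W\) from the orbit of \(c\) to that of \(\xi(c)\). It will have rational coefficients when \(c\) and \(\xi(c)\) are taken as origins, and will satisfy the following:
\begin{enumerate}[(a)]
\item \(\xi + \chi_W(P_W - \xi)\) is good at every point of the orbit;
\item \(\|P_W - P_V\| < 2^{-n}\) on \(\widehat V\) for each child \(V\) of \(W\).
\end{enumerate}
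To see that \(P_W\) exists, put \(\psi = \xi + \sum_V \chi_V(P_V - \xi)\), where the sum is over the children of \(W\). Since the sets \(K_V\) are disjoint, \(\psi\) is good everywhere by (a) for the children, and \(\psi = P_V\) near \(V\). Moreover \(\psi = \xi\) off \(W\), so for any \(P\) we have
\[ \xi + \chi_W(P - \xi) = \psi + \chi_W(P - \psi). \]
Thus (a) holds whenever \(P_W\) is close enough to \(\psi\) in \(C^1(K_W)\), and Lemma~\ref{lem:runge} provides a rational polynomial map satisfying (a) and (b). Both conditions are Borel, so we may take the first such map in a fixed enumeration.

Let \(W^0 \subset W^1 \subset \cdots\) be a chain of successive parents. The sets \(\widehat{W^k}\) increase and eventually contain every compact subset of the complexified orbit. By (b) the maps \(P_{W^k}\) converge there locally uniformly, and hence with their derivatives, to an entire map. The limit does not depend on the chain, so we obtain an analytic map \(\xi' : \Omega_1 \to \Omega_2\). By (a), \(P_{W^k}\) is good on \(W^k\). Therefore \(Y = \xi^{-1} \circ \xi' - \id\) satisfies the required bounds.
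\end{proof}

The approximation moves the points of a cross section and distorts volume. Both errors are bounded, which allows us to correct them by the explicit formulas in the next two lemmas.

\begin{lemma}\label{lem:interp}
For every cross section \(\cC \subseteq \Omega\) there is a constant \(C\) such that each bounded Borel function \(w : \cC \to \R^d\) extends to an analytic vector field \(Z\) with \(\dv Z = 0\) and \(\sup\|Z\| + \sup\|DZ\| \le C \sup\|w\|\).
\end{lemma}

\begin{proof}
Take \(\varphi(\vec r) = \exp(-\vec r \cdot \vec r)\) in \eqref{eq:Z}, and define matrices by \(M(\vec r)\vec v = Z_{\varphi,\vec v}(\vec r)\). Then \(M(0) = I\), and the entries of \(M\) are polynomials multiplied by \(\varphi\). Below, sums run over the points of \(\cC\) in the relevant orbit. Since these points are uniformly separated, there is \(\Lambda > 0\) such that \(\sum_{c' \ne c} \|M(\Lambda(c - c'))\| \le 1/2\) for all \(c \in \cC\). The operator
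\[ (Ta)(c) = \sum_{c'} M(\Lambda(c - c'))\,a(c') \]
on bounded Borel functions \(a : \cC \to \R^d\) is therefore invertible, with \(\|T^{-1}\| \le 2\). Put \(a = T^{-1}w\) and \(Z(x) = \sum_{c} M(\Lambda(x - c))\,a(c)\). Each term is divergence free. By Gaussian decay and uniform separation, the series converges locally uniformly on every complexified orbit and obeys the stated bounds. Finally, \(Z|_{\cC} = Ta = w\).
\end{proof}

\begin{lemma}\label{lem:div}
Let \(X_0\) be a bounded smooth vector field whose divergence \(h\) is bounded and analytic. Then there is a bounded analytic vector field \(X_1\) with \(\dv X_1 = h\).
\end{lemma}

\begin{proof}
Put \(N = \int_0^1 G_t * h\, dt\), with convolutions taken along orbits. The heat equation gives \(\Delta N = G_1 * h - h\) in the sense of distributions. The right hand side is analytic, so \(N\) is analytic by elliptic regularity. Since \(\|\nabla G_t\|_{L^1}\) is a constant multiple of \(t^{-1/2}\), the gradient \(\nabla N\) is bounded. The field \(X_1 = G_1 * X_0 - \nabla N\) is thus bounded and analytic, and \(\dv X_1 = G_1 * h - \Delta N = h\).
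\end{proof}

\begin{theorem}\label{thm:approx}
Let \(\xi : \Omega_1 \to \Omega_2\) be a smooth equivalence and let \(\cC \subseteq \Omega_1\) be a cross section. There is an analytic equivalence that agrees with \(\xi\) on \(\cC\). If \(\xi\) is Lebesgue, the analytic equivalence can be chosen Lebesgue as well.
\end{theorem}

\begin{proof}
Let \(C\) be the constant of Lemma~\ref{lem:interp}. Choose \(\epsilon > 0\) with \(C\epsilon + \epsilon(1 + C\epsilon) \le 1/2\), and take \(Y\) from Lemma~\ref{lem:whitney}. The function \(w(c) = (\id + Y)^{-1}(c) - c\) on \(\cC\) is bounded by \(\epsilon\). Extend it to a field \(Z\) by Lemma~\ref{lem:interp}. Then
\[ \xi_1 = \bigl(\xi \circ (\id + Y)\bigr) \circ (\id + Z) \]
is a composition of two analytic equivalences, and it agrees with \(\xi\) on \(\cC\). This proves the first claim.

Suppose now that \(J\xi = 1\). Write \(\xi_1 = \xi \circ (\id + Y_1)\), where \(Y_1 = Z + Y \circ (\id + Z)\) is bounded and \(\|DY_1\| \le 1/2\). The function \(f = J\xi_1 = \det(I + DY_1)\) is analytic, and \(2^{-d} \le f \le 2^d\). Consider the bounded smooth field
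\[ X_0 = \int_0^1 \adj(I + t\,DY_1)\,Y_1\, dt, \]
where \(\adj\) is the adjugate matrix. The columns of the adjugate of a Jacobi matrix are divergence free (Piola's identity). Hence
\[ \dv X_0 = \int_0^1 \operatorname{tr}\bigl(\adj(I + t\,DY_1)\,DY_1\bigr)\, dt = \int_0^1 \frac{d}{dt}\det(I + t\,DY_1)\, dt = f - 1. \]
By Lemma~\ref{lem:div} there is a bounded analytic field \(X_1\) with the same divergence. By Lemma~\ref{lem:interp} there is a bounded analytic divergence free field \(Z_1\) equal to \(X_1\) on \(\cC\).

The field \(X = Z_1 - X_1\) is bounded and analytic, vanishes on \(\cC\), and has \(\dv X = 1 - f\). We apply Lemma~\ref{lem:moser} with \(f_0 = 1\) and \(f_1 = f\); its hypothesis holds because \(X/f_t\) is bounded. We obtain an inner analytic equivalence \(\eta\) that fixes \(\cC\) pointwise and satisfies \(\eta_* 1 = f\). Since \((\xi_1)_* f = 1\), the analytic equivalence \(\xi_1 \circ \eta\) is Lebesgue, and it agrees with \(\xi\) on \(\cC\).
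\end{proof}

\section{Analytic Equivalence of Flows}\label{sec:main}

The main theorems now follow by combining the three preceding sections.

\begin{theorem}\label{thm:extension}
Let \(\Omega_1\) and \(\Omega_2\) be free Borel \(\R^d\)-flows, \(d \ge 2\), and let \(\zeta : \cC_1 \to \cC_2\) be an orbit equivalence between cross sections \(\cC_i \subseteq \Omega_i\). Then \(\zeta\) extends to an analytic equivalence \(\Omega_1 \to \Omega_2\). Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item \(\zeta\) extends to an analytic Lebesgue equivalence;
\item \(\zeta\) extends to a Lebesgue orbit equivalence;
\item \(\covol(\nu) = \covol(\zeta_*\nu)\) for every invariant ergodic probability measure \(\nu\) on \(\cC_1\).
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Theorems~\ref{thm:smooth-ext} and~\ref{thm:approx}. Theorems~\ref{thm:smooth-leb} and~\ref{thm:approx} show that (iii) implies (i), and (i) clearly implies (ii). Suppose that \(\phi\) is a Lebesgue orbit equivalence extending \(\zeta\). For \(E\)-related \(c, c' \in \cC_1\) put
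\[ k(c,c') = \lambda\bigl(\Vor(c) \cap \phi^{-1}(\Vor(\zeta(c')))\bigr). \]
Then \(\sum_{c'} k(c,c') = \lambda(\Vor(c))\) and \(\sum_c k(c,c') = \lambda(\Vor(\zeta(c')))\). Mass transport gives (iii).
\end{proof}

\begin{theorem}\label{thm:classification}
Let \(d \ge 2\). Any two free non-tame Borel \(\R^d\)-flows are analytically equivalent. There is an analytic Lebesgue equivalence between them if and only if they have the same number of invariant ergodic probability measures.
\end{theorem}

\begin{proof}
The first statement follows from Theorems~\ref{thm:SOE} and~\ref{thm:approx}. In the second, necessity is part of Theorem~\ref{thm:LOE}. For sufficiency, that theorem provides a Lebesgue orbit equivalence \(\phi : \Omega_1 \to \Omega_2\). We find cross sections that correspond under \(\phi\).

Take cocompact cross sections \(\cS_i \subseteq \Omega_i\). The set \(\phi(\cS_1)\) is complete and is countable on each orbit. For every \(s \in \cS_2\) whose Voronoi cell meets \(\phi(\cS_1)\), select a point of the intersection. The selected points form a complete Borel set. The cells have uniformly bounded diameter, so the graph that joins selected points at distance at most \(1\) has bounded degree. Let \(\cC_2\) be a Borel maximal independent set of this graph, and let \(\cC_1 = \phi^{-1}(\cC_2) \subseteq \cS_1\). Both sets are cross sections, and \(\zeta = \phi|_{\cC_1}\) satisfies condition (ii) of Theorem~\ref{thm:extension}. Hence it satisfies (i).
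\end{proof}

\begin{remark}
The proof shows that every Lebesgue orbit equivalence can be replaced by an analytic one that induces the same bijection between orbits. Theorem~\ref{thm:classification} also gives a real analytic version of Rudolph's theorem. Indeed, an ergodic probability measure preserving flow has an invariant conull Borel set on which it is uniquely ergodic and non-tame, and Lebesgue orbit equivalences carry invariant measures to invariant measures \cite[Theorem~4.5]{Slu17}.
\end{remark}

For \(d = 2\), a smooth Lebesgue equivalence is the same as an orbit equivalence that is a symplectomorphism on each orbit. In higher even dimensions the latter condition is more restrictive, and our constructions do not respect it.

\begin{question}
Let \(n \ge 2\), and equip orbits of \(\R^{2n}\)-flows with the standard symplectic form. Do any two non-tame flows with the same number of invariant ergodic probability measures admit an orbit equivalence that is a symplectomorphism on each orbit?
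\end{question}

\end{document}
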